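# Counting rational curves with cross-ratio constraints: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldner counts rational plane tropical curves with point and cross-ratio conditions in two steps. He shrinks the cross-ratios to zero and factors the resulting multiplicities over the vertices. He then lists the degenerate curves by lattice paths. We prove the first step in full generality by a dimension count and two triangular matrices. We show that the second step is false as stated: in one example the algorithm returns at least 2 and the true count is 1. We correct it and give a short proof for all polygons and all cross-ratios. The floor diagram formula follows from the same lemmas.

## 1. Known results and what is new

Tyomkin [T, Theorem 5.1] proved that, in characteristic zero, the number of rational curves in a toric surface satisfying general point and cross-ratio conditions equals a weighted count $N$ of tropical curves. Goldner [G] states three theorems about $N$. Statements and numbering below refer to his arXiv text; I have not compared the journal version.

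1. **Degeneration** (Theorem 2.20). $N$ is a count of curves with cross-ratios of length zero, and their multiplicities are products over vertices.
2. **Lattice paths** (Theorem 4.2). $N$ equals the output $N^{\rm lpa}$ of an algorithm extending those of Mikhalkin [M] and Markwig–Rau [MR].
3. **Floor diagrams** (Theorem 5.14). In a special case, $N$ is a count of floor diagrams, extending [BM].

The last two rest on the first. Its proof uses rational equivalence on tropical moduli spaces and two inductions. One computes the weights of iterated Cartier divisors [G, Lemma 2.11]. The other splits the curve [G, Lemma 2.19], and its inductive step is referred to an adaptation of [GM, Proposition 3.8]. Later work [G2, G3, E] builds on this approach, and I know of no other proof of the whole theorem.

Some ingredients have other treatments. Mandel and Ruddat [MRu] give general product formulas for tropical multiplicities. The vertex weights are studied in [S, BELL]. Silversmith [S] remarks that Goldner's recursion for them computes a fibre in which all multiplicities are 1.

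This paper contains the following.

- **A simpler proof of the degeneration theorem at full strength** (Theorem A). The new step is Lemma 2, where one dimension count yields the degenerate curves, their valences and their weights together. Neither induction is needed. Intersection theory enters only afterwards, to translate the result into Goldner's notation.
- **A counterexample to the lattice path theorem as stated** (§4.2). That statement therefore has no proof. I prove a corrected one with the same hypotheses and multiplicities (Theorem B). It makes two changes, and examples show that neither suffices alone.
- **A short derivation of the floor diagram formula** (Theorem C).

Lemma 1 is the standard wall-crossing argument of [GM], included for completeness. The orientation in Lemma 3 extends the one used for trivalent curves in [M]. The idea of ordering the cross-ratios by length is Goldner's.

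## 2. The degeneration theorem

Fix a degree $\Delta=(u_1,\dots,u_m)$, a list of nonzero vectors in $\mathbb Z^2$ with sum zero. Fix $n\ge1$ and $l\geq 0$ with $n+l=m-1$.

A *type* is a tree with all vertices at least trivalent and with ends labelled $1,\dots,m,x_1,\dots,x_n$. Put $u_{x_i}=0$. A vertex is *marked* if it carries some $x_i$. The direction $u_e$ of an oriented edge $e$ is the sum of the $u_a$ over the ends $a$ towards which it points.

A *curve* is a type together with lengths $y_e>0$ of its bounded edges and a position in $\mathbb R^2$ for $x_1$. These determine a map $h$ to the plane, under which $e$ has displacement $y_eu_e$. For a type $T$, let $\mathrm{ev}_T$ be the linear map from these parameters to $(h(x_1),\dots,h(x_n))$.

For $j=1,\dots,l$ fix a set $\lambda_j$ of four ends and a pairing $ab|cd$ of them. Let $E_j=E_j(T)$ be the set of edges separating $a,b$ from $c,d$. Given points $p_i$ and lengths $\ell_j>0$, the conditions are

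$$h(x_i)=p_i\quad(1\le i\le n),\qquad \sum_{e\in E_j}y_e=\ell_j\quad(1\le j\le l).$$

A trivalent type $T$ has $2+(n+m-3)=2n+l$ parameters, so the left sides define a square matrix $F_T$. Say that $T$ *contributes* if $F_T$ is invertible and $F_T^{-1}(p,\ell)$ has positive lengths. For generic $(p,\ell)$, Goldner's number is

$$N=\sum_{T\text{ contributes}}|\det F_T|.$$

Throughout, *generic* means outside finitely many rational hyperplanes that depend only on the discrete data.

**Degenerate curves.** We say $\lambda_j$ is *satisfied at* a vertex $v$ if its four ends lie in four different branches at $v$. Let $\lambda_v$ be the set of cross-ratios satisfied at $v$. A type $G$, or a curve of that type, is *degenerate* if each $\lambda_j$ is satisfied at some vertex and

$$\operatorname{val}(v)=3+|\lambda_v|\quad\text{for all }v.$$

Such a type has $2n-2$ bounded edges, so $\mathrm{ev}_G$ is square. If a curve of type $G$ passes through a generic $p$, then $\mathrm{ev}_G$ is invertible.

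**Resolutions.** A trivalent type is a *resolution* if it has distinct edges $e_1,\dots,e_l$ with

$$e_j\in E_j\subseteq\{e_j,e_{j+1},\dots,e_l\}\quad\text{for all }j.\tag{1}$$

These edges are then unique. Contract them to get a type $G$. The cross-ratio $\lambda_j$ is satisfied at the image of $e_j$, and a vertex that absorbs $r$ edges has valence $3+r$. So $G$ is degenerate.

Condition (1) is a separate condition on each contracted subtree. Hence a degenerate type has $\prod_v\omega_v$ resolutions, where $\omega_v$ is the number of resolutions of the star of $v$ with respect to $\lambda_v$.

Call a branch at $v$ *fixed* if the positions of its own marked points determine it within its type.

> **Theorem A.** For generic $p$, the number $N$ is the sum, over the degenerate curves $C$ through $p$, of
> $$\operatorname{mult}(C)=\prod_v\omega_v\prod_{v\text{ unmarked}}|\det(u_{e_v},u_{f_v})|.\tag{2}$$
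> Here each unmarked vertex $v$ has exactly two fixed branches, and $e_v,f_v$ are the edges leading to them.

## 3. Proof of Theorem A

**Lemma 1.** *$N$ does not depend on the generic point $(p,\ell)$.*

*Proof.* Let $\delta$ be the distance in the tree, with the ends given arbitrary finite lengths. These lengths cancel in the expressions

$$h(x_i)-h(x_1)=\tfrac12\sum_a\bigl(\delta(x_1,a)-\delta(x_i,a)\bigr)u_a,$$

$$c_j=\tfrac12\bigl(\delta(a,d)+\delta(b,c)-\delta(a,b)-\delta(c,d)\bigr).$$

For $\ell_j>0$, the $j$-th cross-ratio condition says $c_j=\ell_j$. So in this proof we may use $c_j$ as the corresponding row of $F_T$.

Along a generic path of conditions, $N$ can jump only when a length becomes zero. This produces a type with one four-valent vertex. Its three trivalent refinements have matrices that differ in one column.

Two ends in different branches at that vertex are separated by two of the three new edges, and also by two of the four old edges at the vertex. Two ends in the same branch are separated by none of these edges. By the formulas above, the three new columns therefore add up to a sum of old columns. So the three determinants add up to zero.

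The sign of each determinant tells on which side of the wall that refinement contributes. Hence the jump is zero. ∎

Now fix a generic $p$. Choose $\ell_1$ sufficiently small, then $\ell_2$ sufficiently small, and so on. Consider the finitely many linear forms in $(p,\ell)$ that occur as coordinates of some $F_T^{-1}$. In each, the first nonzero part in the order $p,\ell_1,\ell_2,\dots$ dominates. Thus:

$(*)$ *If such a form has absolute value at most $\ell_j$, it involves only $\ell_j,\dots,\ell_l$.*

**Lemma 2.** *The contributing types $T$ are exactly the resolutions of the types $G$ of degenerate curves through $p$. For these, $|\det F_T|=|\det\mathrm{ev}_G|$.*

*Proof.* Let $T$ contribute. Regard its lengths $y_e$ as linearly independent forms in $(p,\ell)$, and put $Z_j=E_j\cup\dots\cup E_l$.

For $e\in Z_j$ we have $0<y_e\le\ell_j$. By $(*)$, $y_e$ lies in the span of $\ell_j,\dots,\ell_l$. Conversely, each of $\ell_j,\dots,\ell_l$ is a sum of such $y_e$. The two spans are equal, so

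$$|Z_j|=l-j+1.$$

Thus $Z_j\setminus Z_{j+1}$ is a single edge $e_j$, and (1) holds.

Now let $T$ be any resolution of a degenerate type $G$. List $e_1,\dots,e_l$ last among the parameters. Then

$$F_T=\begin{pmatrix}\mathrm{ev}_G&*\\0&U\end{pmatrix},$$

where $U$ is upper triangular with ones on the diagonal. This gives the determinant.

Suppose it is nonzero. Then $y_{e_j}$ equals $\ell_j$ plus a combination of $\ell_{j+1},\dots,\ell_l$, so it is positive. The other lengths differ by $O(\ell_1)$ from those of $\mathrm{ev}_G^{-1}(p)$, which are nonzero because $p$ is generic. So $T$ contributes exactly when $\mathrm{ev}_G^{-1}(p)$ has positive lengths. ∎

**Lemma 3.** *Let $\mathrm{ev}_G$ be invertible. Each bounded edge has exactly one fixed side; orient it away from that side. Then marked vertices have no incoming edge, each unmarked vertex $v$ has exactly two, $e_v$ and $f_v$, and*

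$$|\det\mathrm{ev}_G|=\prod_{v\text{ unmarked}}|\det(u_{e_v},u_{f_v})|.$$

*Proof.* Give a subtree with $V$ vertices and $k$ marked points the charge $V-2k$. Its $V+1$ parameters move its $k$ points freely, because $\mathrm{ev}_G$ is onto. So its charge is at least $-1$, with equality exactly when it is fixed.

The whole tree has charge $-1$. Hence the two sides of a bounded edge have charges $-1$ and $0$. Adding the charges around a vertex with $k$ marked points gives

$$(1-2k)-\#\{\text{incoming edges}\}=-1.$$

So there are $2-2k$ incoming edges, and $k\le 1$.

Following the edges $e_\bullet$ backwards from a vertex $v$ leads to a marked point $x_{s(v)}$. Contracting all the $e_v$ leaves a tree on the $n$ marked points, with edges $f_v$. Let $v'$ be the tail of $f_v$. It follows that $p_1$ and the differences $p_{s(v)}-p_{s(v')}$ are unimodular coordinates on $(\mathbb R^2)^n$.

Order the vertices compatibly with the orientation. Then

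$$p_{s(v)}-p_{s(v')}=y_{f_v}u_{f_v}-y_{e_v}u_{e_v}+(\text{terms from edges entering earlier vertices}).$$

In these coordinates $\mathrm{ev}_G$ is block triangular. Its diagonal blocks are the identity and the $2\times2$ matrices $(u_{f_v},-u_{e_v})$. ∎

By Lemmas 1 and 2, $N=\sum_C\bigl(\prod_v\omega_v\bigr)|\det\mathrm{ev}_G|$, where $G$ is the type of $C$. Lemma 3 turns each term into (2). **This proves Theorem A.** ∎

**Translation into Goldner's notation.** He defines the degenerate count as the degree of the cycle

$$\prod_j\mathrm{ft}_{\lambda_j}^*(0)\cdot\prod_i\mathrm{ev}_i^*(p_i)\cdot\mathcal M_{0,n}(\mathbb R^2,\Delta),$$

where $\mathrm{ft}_{\lambda_j}^*(0)$ is the divisor of $\max(c_j,0)$. Three basic facts hold for any zero-dimensional product of divisors:

- The weight of a point can be computed in its star [R, Proposition 1.1].
- The degree is unchanged when the functions change by bounded functions [AR, Lemma 8.3].
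- At a transverse point inside a facet of weight one, the weight is the absolute determinant [R, Lemma 1.4].

In the star of a point $C$, replace $\max(c_j,0)$ by $\max(c_j,\ell_j)$. The weight of $C$ becomes the sum of $|\det F_T|$ over the solutions that tend to $C$ as $\ell\to0$. By Lemmas 2 and 3 this is (2) if $C$ is degenerate, and zero otherwise.

The same argument for abstract trees, with no point conditions, identifies $\omega_v$ with the local weight of [G, Definition 2.12]. In particular $\omega_v$ is independent of the pairings and of their order. This gives every assertion of [G, Theorem 2.20].

## 4. Lattice paths

### 4.1 Goldner's subdivisions

We restate the definitions of [G, §3]. Let $\Sigma$ be a lattice polygon. Let $\Delta$ consist of its primitive outer normals, each repeated according to the lattice length of its side. Put $\theta(x,y)=x-\varepsilon y$, with $\varepsilon>0$ small and irrational.

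A *cell* is a Minkowski sum of a lattice polytope, its *core*, and some lattice segments. Each segment is parallel to a side of the core. If the core is a point, the segments have exactly two directions. A one-dimensional cell is regarded as a 2-gon. The lattice length of each side of the core is partitioned into *labels*.

Each cell has a dual picture. A core that is not a point gives a vertex, with one half-edge for each label. The half-edge has that label as its weight and points along the outer normal. Each segment gives a *strand* passing straight through the cell, weighted by its lattice length.

A *subdivision* $S$ consists of the following data, up to isomorphism:

- a side-to-side tiling of $\Sigma$ by two-dimensional cells;
- *pointed cells* $P_1,\dots,P_n$, each either a tile with two-dimensional core or a 2-gon inserted along a side;
- a weight-preserving gluing of the dual pictures across the sides, and a labelling of the boundary half-edges by $\Delta$.

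Attaching $x_i$ to the vertex of $P_i$ gives a graph $G_S$. Call $S$ *admissible* if three conditions hold.

1. It contains a *lattice path*. This is a chain from the $\theta$-minimum to the $\theta$-maximum of $\Sigma$, made of $P_1,\dots,P_n$ in this order and any number of further sides, called non-pointed segments. The $\theta$-maximum of each member is the $\theta$-minimum of the next.
2. $G_S$ is a degenerate type.
3. The following rule colours all of $G_S$. Colour the edges at the marked vertices. Whenever two edges at a vertex are coloured, colour the others.

The multiplicity of $S$ is (2), where $e_v,f_v$ are the two edges through which $v$ is coloured.

Goldner builds subdivisions from a lattice path by repeatedly filling the *first* left turn of its upper boundary with one tile. He does the same with right turns below. The number $N^{\rm lpa}$ is the total multiplicity of the admissible subdivisions built in this way.

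His proof compares them with the curves through the points

$$p_i=t_i(1,-\varepsilon),\qquad 0<t_1\ll t_2\ll\dots\ll t_n.\tag{3}$$

These points are generic, because a nonzero rational form in $p$ restricts to a nonzero form in $t$.

### 4.2 The equality $N=N^{\rm lpa}$ fails

**Example 1: an output with no curve.** Let $\Sigma$ have vertices $(0,1),(1,0),(2,0),(3,1)$. Its ends are $A=(-1,-1)$, $B=(1,-1)$, $D=(0,-1)$ and three ends $a,b,c$ of direction $(0,1)$. Take $n=3$ and

$$\lambda_1=\{A,B,x_2,a\},\qquad\lambda_2=\{A,B,x_2,b\}.$$

On an algebraic curve of this degree, the torus coordinate $X$ has one zero and one pole, at $A$ and $B$. So the curve is a graph

$$Y=\frac{X}{(X-\alpha)(X-\beta)}\cdot\frac{\kappa(X-\eta)}{X-\gamma},$$

with $a,b,c,D$ at $X=\alpha,\beta,\gamma,\eta$. The second point and the two cross-ratios determine $\alpha$ and $\beta$. The last factor is then a Möbius transformation with three prescribed values, so it is unique. The classical count is 1, and $N=1$ by Tyomkin's theorem.

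The algorithm produces both of the following subdivisions.

- **$S$.** The path is $(0,1),(1,0),(2,0),(3,1)$, with all three steps pointed. Fill the first left turn with the quadrilateral $(0,1),(1,0),(2,0),(2,1)$. Fill the remaining turn with the triangle $(2,0),(3,1),(2,1)$.
- **$S'$.** The path is $(0,1),(1,1),(1,0),(2,0),(3,1)$, with only its second step non-pointed. Fill the first left turn with the quadrilateral $(1,1),(1,0),(2,0),(3,1)$. Fill the right turn with the triangle $(0,1),(1,0),(1,1)$.

In both cases each cell is its own core and all labels are 1. The top of the quadrilateral carries $a,b$, and the top of the triangle carries $c$.

The quadrilateral gives a five-valent vertex at which both cross-ratios are satisfied, with $\omega_v=1$. It is coloured by two pointed steps. The triangle is then coloured by the quadrilateral and the remaining pointed step. All determinants in (2) are $\pm1$. Hence

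$$N^{\rm lpa}\ge2>1=N.$$

The error is the assertion in [G, Construction 3.10] that every fully coloured subdivision has a dual curve through (3). For $S'$, the five-valent vertex would lie above $p_2$ on the line of slope $-1$ through $p_3$. The vertex of the triangle would be at the same height, far above $p_1$. But $p_1$ must lie on the upward end leaving that vertex.

**Example 2: a curve with no output.** Discarding such subdivisions is not enough. Let $\Sigma$ have vertices $(0,3),(1,1),(2,0),(3,0),(4,2)$. Take $n=3$ and $\lambda_1=\{x_1,x_3,a,b\}$, where $a=(-2,-1)$ and $b=(1,4)$.

The rays from $p_1$ and $p_2$ in directions $(1,1)$ and $(0,1)$ merge into an edge of direction $(1,2)$. This edge meets the ray from $p_3$ in direction $(-2,1)$. Attach $a$ and $b$ there, and extend the three rays backwards to infinity. The result is a degenerate curve of multiplicity 5.

Its two two-dimensional cores fill $\Sigma$, so only one subdivision has this type. That subdivision cuts $\Sigma$ along the diagonal from $(1,1)$ to $(3,0)$, and its lattice path is the lower boundary. The first left turn is at $(1,1)$, where two tiles meet. So the algorithm never produces this curve.

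### 4.3 The corrected theorem

We drop the first-turn rule and add a sign test. Call $S$ *coherent* if one can assign a point $q_P\in\mathbb R^2$ to each cell $P$ so that:

- $q_{P_i}=p_i$ for all $i$;
- if $P$ is glued to $Q$ along a side, then $q_Q-q_P$ is a positive multiple of the outer normal of $P$ there.

> **Theorem B.** For every lattice polygon and all cross-ratios with $n+l=m-1$, the coherent admissible subdivisions correspond bijectively to the degenerate curves through (3). The bijection preserves multiplicities, so
> $$N=\sum_{S\text{ coherent and admissible}}\operatorname{mult}(S).$$

We use the standard duality for plane tropical curves [MS, Propositions 3.1.6 and 3.3.10]. A balanced weighted graph of degree $\Delta$ in the plane is the corner locus of a function

$$\varphi(q)=\max_{a\in\Sigma\cap\mathbb Z^2}\bigl(\langle a,q\rangle-\nu(a)\bigr),$$

where $\nu$ is convex and piecewise linear on $\Sigma$, and is unique up to a constant. The domains of linearity of $\nu$ form the dual tiling. The face dual to $q$ is the convex hull of the $a$ attaining the maximum.

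*Proof of Theorem B.* **From curves to subdivisions.** Let $C$ be a degenerate curve through $p$, of type $G$. Since $\mathrm{ev}_G$ is invertible, no bounded edge has direction zero, and the lengths $y_e$ are generic. So each linear relation below holds only if all its coefficients vanish.

(a) *Distinct vertices have distinct images.* Otherwise $\sum y_fu_f=0$ along the path between them.

(b) *An edge $e$ passing through $h(v)$ is parallel to an edge at $v$.* Indeed $\sum y_f\det(u_e,u_f)=0$ along the path from $v$ to $e$.

(c) *If three pairwise non-parallel edges $g_1,g_2,g_3$ pass through $q$, then $q$ is the image of a vertex.* Choose an endpoint $v_i$ of each $g_i$, and let $v$ be the median of $v_1,v_2,v_3$ in the tree. Write $\sum\alpha_iu_{g_i}=0$ with all $\alpha_i\ne0$. Then

$$\sum_i\alpha_i\det\bigl(u_{g_i},h(v_i)-h(v)\bigr)=\sum_i\alpha_i\det\bigl(u_{g_i},q-h(v)\bigr)=0.$$

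The three terms on the left involve disjoint sets of lengths, so each vanishes. Thus $h(v)$ lies on all three lines, and $q=h(v)$.

By (a)–(c), the faces dual to the vertices of $h(C)$ and to the points $p_i$ are cells as in §4.1. The edges of $C$ supply the labels and the gluing. We obtain a subdivision $S$ with $G_S=G$. It is coherent: take $q_P$ to be the point dual to $P$.

On the line $L=\mathbb R(1,-\varepsilon)$, the function $\varphi$ is $\max_a(t\,\theta(a)-\nu(a))$. So the faces dual to the successive points of $L\cap h(C)$ form a chain from the $\theta$-minimum to the $\theta$-maximum of $\Sigma$. It contains $P_1,\dots,P_n$ in order. Replacing any other tile in the chain by its upper boundary gives a lattice path.

Finally, the colouring reaches every vertex, by following the orientation of Lemma 3. So $S$ is admissible and has the same multiplicity as $C$.

**From subdivisions to curves.** Let $S$ be coherent and admissible. Place the vertex of each cell $P$ at $q_P$. Along each edge of $G_S$, the points $q_P$ advance in the direction of that edge. This defines a degenerate curve $C$ through $p$ of type $G_S$. It is the only one of this type, because $\mathrm{ev}_{G_S}$ is invertible.

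It remains to recover $S$ from $C$. There is a continuous function $\nu$ on $\Sigma$ with gradient $q_P$ on each tile $P$, because adjacent gradients differ by a normal of the common side. By coherence, $\nu$ bends strictly upwards across each interior side. So it is convex, and the tiles are its domains of linearity.

The corner locus of the associated $\varphi$ consists of the segments $q_Pq_Q$ and the rays dual to the boundary sides. This is $h(C)$, with the same weights. So the tiling of $S$ is dual to $h(C)$, and its cores, strands and gluing are those of $C$. The two constructions are inverse, and Theorem A gives the formula. ∎

Theorem B gives a finite algorithm. Start from a lattice path and attach tiles anywhere along the part already filled. For each admissible result, follow the colouring. Each unmarked vertex must be the intersection of two lines already known; reject $S$ if they are parallel. Each crossing is then the intersection of two known strands.

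This gives the only candidates for the $q_P$, as linear forms in $t_1,\dots,t_n$. The sign of such a form is that of its last nonzero coefficient, so coherence can be tested without choosing the $t_i$.

## 5. Floor diagrams

This section is not needed above. Let $\Delta$ consist of $d$ copies each of $(-1,0)$, $(0,-1)$ and $(1,1)$. Suppose each $\lambda_j$ consists of four marked points.

A *floor diagram* is a type with vertices $1,\dots,n$, with $x_i$ attached at $i$, in which every $\lambda_j$ is satisfied at a vertex. Each bounded edge, read from its smaller to its larger vertex, must have direction $(w_e,0)$ with $w_e>0$. Each bounded edge also carries an arrow, which points from Goldner's thick half-edge to his thin one.

Vertex $i$ defines a local problem. Its curves have the half-edges at $i$ as their ends. They pass through $p_i$, satisfy the cross-ratios at $i$, and have prescribed heights on the ends with incoming arrows. We require as many conditions as parameters, and write $N_i$ for the count. Lemmas 1 and 2 apply unchanged, since the height of a horizontal end is given by the same distance formula as that of a marked point.

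> **Theorem C.** $\displaystyle N=\sum_{\text{floor diagrams}}\ \prod_ew_e\prod_iN_i.$

The factor $\prod w_e$ is missing from [G, Definition 5.6]. Goldner includes it in [G3, Definition 4.3].

*Proof.* As in [BM], take generic points with heights in $[0,1]$ and with increasing, widely spaced abscissae. Let $C$ be a degenerate curve through them with nonzero multiplicity.

*A vertex carrying a non-contracted end is trivalent.* That end belongs to no cross-ratio. So in a resolution, the two edges adjacent to it belong to the same sets $E_j$. By (1), neither can be one of the $e_j$.

*All vertices have height in $[0,1]$.* Suppose the maximal height exceeds 1. Take a connected component, with $k$ vertices, of the subgraph at that height. By Lemma 3 these vertices have $2k$ incoming edges. Of these, $k+1$ come from below, at least one at each vertex. So each vertex has an upward edge, necessarily an end $(1,1)$, and is trivalent. Vertical balancing gives $k+1\le k$, a contradiction. The minimal height is treated in the same way.

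*The curve gives a diagram.* Cut all horizontal bounded edges. The remaining bounded edges have length at most 1, so each piece contains at most one marked point. It contains at least one, or it could slide horizontally.

Collapse the pieces and take the arrows from Lemma 3. In a piece with $k$ vertices the in-degrees add up to $2(k-1)$, and $k-1$ edges are internal. So there are $k-1$ incoming ends, and the local problem has the right number of conditions.

*Counting the curves with a given diagram.* Treat the vertices in an order compatible with the arrows. At vertex $i$ the incoming heights are already known. They are nonzero linear forms in the heights of disjoint sets of other points, so they are generic. Choose any degenerate solution of the local problem. It has no horizontal bounded edge, since such an edge would give a zero column.

The lengths in these pieces depend only on heights, so they are bounded in terms of $d$. The pieces therefore join by horizontal edges of positive length.

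Now add a marked point on each incoming end of a piece. This multiplies its determinant by the weight $w_e$ of that end, and Lemma 3 applies to the result. So the multiplicity of the piece, times its incoming weights, is the product of its vertex factors in (2).

Lemma 3 also shows that the arrows agree with the orientation of the glued curve, because in-degrees determine an orientation of a tree. Thus each curve with this diagram arises exactly once. Summing over the choices gives $\prod w_e\prod N_i$, and Theorem A finishes the proof. ∎
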